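\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem*{thma}{Theorem A}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Semi-hyperbolic polynomials and partial fractions]{Determinantal
  representations of semi-hyperbolic polynomials by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  We give a short, self-contained proof of Knese's determinantal
  representation for semi-hyperbolic polynomials in three variables,
  including its rank and signature statements. The matrices are read
  off from the partial fraction expansion of a self-adjoint conjugate
  of a companion matrix. The proof also determines the rank and
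  signature of the remaining coefficient matrix, which Knese left as a
  question.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a real homogeneous polynomial on $\R^{n+1}$ and let $e$ be a
nonzero real vector. Following Knese \cite{Knese}, we say $p$ is
\emph{semi-hyperbolic} in the direction $e$ if each of the polynomials
$t\mapsto p(x-te)$, $x\in\R^{n+1}$, is real-rooted or zero. When
$p(e)\ne 0$ as well, $p$ is \emph{hyperbolic}. Helton and Vinnikov
\cite{HV} showed that a hyperbolic polynomial in three variables is, up
to a constant, the determinant of a real symmetric pencil that is
definite at $e$, and this settled the Lax conjecture \cite{LPR}. The
version with complex self-adjoint matrices has more elementary proofs
\cite{GKVW}, \cite{PV}. Knese extended that version to the case
$p(e)=0$.

Below, $\C_+$ and $\C_-$ are the open upper and lower half planes,
$\deg_j$ is the degree in $x_j$, and roots and eigenvalues are counted
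with multiplicity.

\begin{theorem}[Knese \cite{Knese}]\label{main}
  If $p\in\R[x_0,x_1,x_2]$ has degree $d$ and is semi-hyperbolic in the
  direction $(0,0,1)$, then
  \begin{equation}\label{rep}
    p=c\det(x_0A_0+x_1A_1+x_2A_2)
  \end{equation}
  for some $c\in\R$ and self-adjoint $d\times d$ matrices $A_0,A_1,A_2$
  with $A_2\geq 0$. If no nonconstant factor of $p$ lies in
  $\R[x_0,x_1]$, we can also arrange that
  \begin{itemize}
  \item[(i)] $\rank A_1=\deg_1 p$ and $\rank A_2=\deg_2 p$;
  \item[(ii)] $A_1=B_+-B_-$, where $B_\pm\geq 0$,
    $\rank B_++\rank B_-=\rank A_1$, and $\rank B_-$ is the number of
    roots of $t\mapsto p(1,t,i)$ in $\C_+$;
  \item[(iii)] $B_++B_-+A_2=I$.
  \end{itemize}
\end{theorem}

The only earlier proof we know of is the one in \cite{Knese}. It starts
from a unitary determinantal representation of Geronimo, Iliev and
Knese \cite{GIK}, which rests in turn on their indefinite sums of
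squares formula for polynomials with no zeros on a face of the bidisk.
One then applies Cayley transforms, compresses the resulting matrices,
and shows that their size has dropped to $d$.

Our proof, in Section \ref{sec:main}, needs none of this. We conjugate
an $m\times m$ companion matrix, $m=\deg_2p$, so that it becomes
self-adjoint on the real line. In suitable coordinates the result has
at most $d$ poles, all simple, with residues of rank at most one. Its
partial fraction expansion then displays a pencil of size $d$ with
$\rank A_2\leq m$. The other ranks and the signature need not be
tracked through the construction, because they are the same in every
representation.

\begin{theorem}\label{inertia}
  Let $p\ne 0$ be given by \eqref{rep} with $A_0,A_1,A_2$ self-adjoint
  and $A_2\geq 0$, and suppose no nonconstant factor of $p$ lies in
  $\R[x_0,x_1]$. Then $\rank A_1=\deg_1p$, and $A_1$ has as many
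  negative eigenvalues as $p(1,t,i)$ has roots in $\C_+$. Likewise
  $\rank A_0=\deg_0p$, and $A_0$ has as many negative eigenvalues as
  $p(t,1,i)$ has roots in $\C_+$.
\end{theorem}

The statement about $A_0$ answers Question 2 of \cite{Knese}. The proof,
in Section \ref{sec:inertia}, is a continuity argument of the kind
familiar from inertia theorems such as \cite{OS}.

The conjugating matrix comes from the following weak form of classical
spectral factorization. Throughout, \emph{generic} real $x$ means all
but finitely many real $x$.

\begin{thma}
  Let $H$ be a symmetric matrix over $\R(x)$ that is positive definite
  for generic real $x$. There is a square matrix $Q$ over $\C(x)$,
  holomorphic and invertible at every point of $\C_+$, such that
  $H(x)=Q(x)^*Q(x)$ for generic real $x$.
\end{thma}

Ephremidze's argument \cite{Eph} proves this in a few lines. We repeat
it in Section \ref{sec:factor}, so that the paper depends on no outside
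result beyond textbook facts.

The closest earlier work is that of Grinshpan, Kaliuzhnyi-Verbovetskyi,
Vinnikov and Woerdeman \cite{GKVW}. From them we take the idea of
conjugating a companion matrix by a spectral factor of its Hermite
matrix. They use it for hyperbolic polynomials, where no poles occur.
They also use a variant for stable polynomials on the bidisk, where the
poles are handled by minimal realization theory and a limiting
argument. Related ideas appear in Kummert's work (see \cite{Kummert})
and in \cite{NPT}, \cite{Hanselka}. Realizing a rational matrix with
simple poles by factoring its residues is due to Gilbert
\cite{Gilbert}. What we add is Theorem \ref{inertia} and the
observation that a shear of coordinates puts every irreducible
semi-hyperbolic polynomial in Gilbert's situation, real poles included.
No approximation is needed, and the curve $p=0$ may be singular.

\section{Proof of Theorem \ref{main} from Theorem A and Theorem
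  \ref{inertia}}\label{sec:main}

We may assume $p$ is nonconstant. Steps 1--4 produce a representation
\eqref{rep} with
\begin{equation}\label{goal}
  A_2\geq 0,\qquad \rank A_2\leq m:=\deg_2 p,
\end{equation}
and Step 5 deduces (i)--(iii).

\subsection*{Step 1: Coordinates}
The only consequence of semi-hyperbolicity we use is that
$y\mapsto p(1,x,y)$ is real-rooted for generic real $x$. This property
passes to the factors of $p$, so by taking direct sums we may assume
$p$ is irreducible over $\R$. If $m=0$, then $p$ is either a linear form
in $x_0,x_1$ or equal to
\[
  \pm(\ell_1^2+\ell_2^2)
  =\mp\det\begin{pmatrix}\ell_1&\ell_2\\ \ell_2&-\ell_1\end{pmatrix}
\]
for real linear forms $\ell_1,\ell_2$ in $x_0,x_1$, and we are done. So
let $m\geq 1$.

We are free to substitute $x_2+\alpha x_0+\beta x_1$ for $x_2$, with
$\alpha,\beta\in\R$. This preserves our assumptions and the value of
$m$, and in \eqref{rep} it only adds real multiples of $A_2$ to $A_0$
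and $A_1$. Since $x_0$ does not divide $p$, we can use $\beta$ to make
$p(0,1,0)\ne0$. Then
\[
  q(x,y):=p(1,x,y)=a_0(x)+a_1(x)y+\dots+a_m(x)y^m,
  \qquad \deg a_k\leq d-k,
\]
has degree $d$ in $x$, with constant leading coefficient. As $q$ is
irreducible, its discriminants with respect to $x$ and to $y$ are
nonzero polynomials. The first lets us use $\alpha$ to arrange that
\emph{$a_0$ has $d$ distinct complex roots}. The second shows that for
generic real $x$, the $m$ real roots of $q(x,\cdot)$ are distinct. They
are also nonzero whenever $a_0(x)\ne0$.

\subsection*{Step 2: A self-adjoint companion matrix}
Form the $m\times m$ companion and Hermite matrices
\[
  C=\begin{pmatrix}
    0&\cdots&0&-a_m/a_0\\
    1& & &-a_{m-1}/a_0\\
     &\ddots& &\vdots\\
     & &1&-a_1/a_0
  \end{pmatrix},
  \qquad
  H=\bigl(\tr C^{j+k}\bigr)_{j,k=0}^{m-1}.
\]
Both have entries in $\R(x)$, and $\det(I-yC)=q/a_0$. For generic real
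$x$, the eigenvalues $\tau_1,\dots,\tau_m$ of $C(x)$ are the reciprocals
of the roots of $q(x,\cdot)$, so they are real and distinct. The
Vandermonde matrix $W$ with rows $(1,\tau_j,\dots,\tau_j^{m-1})$ is then
real and invertible, and $WC=\diag(\tau_j)W$. Hence
\[
  H=W^tW \text{ is positive definite},\qquad
  HC=W^t\diag(\tau_j)W \text{ is symmetric}.
\]
Take $Q$ from Theorem A and put
\[
  N=Q\,(a_0C)\,Q^{-1}.
\]
Then $\det(I-yN/a_0)=q/a_0$. For generic real $x$ the matrix
$Q^*NQ=a_0HC$ is self-adjoint, and therefore so is $N$. Since $N$ is
rational, it follows that
\begin{equation}\label{reflect}
  N(\bar z)=N(z)^*.
\end{equation}

\subsection*{Step 3: Poles and ranks}
We claim that \emph{$N$ is a matrix polynomial of degree less than $d$,
  and $\rank N(\lambda)\leq1$ at each root $\lambda$ of $a_0$.}

Since $a_0C$ is a matrix polynomial, $N$ has no poles in $\C_+$. By
\eqref{reflect} it has none in $\C_-$. For generic real $x$,
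\[
  \sum_{j,k}|N_{jk}|^2=\tr N^2=a_0^2\tr C^2=a_1^2-2a_0a_2,
\]
where $a_2=0$ if $m=1$. The right side is a polynomial of degree at
most $2d-2$. So $N$ has no real poles either, and its entries are
polynomials of degree at most $d-1$.

Now let $a_0(\lambda)=0$. The matrix $(a_0C)(\lambda)$ vanishes outside
its last column, so it has rank at most one. If $\lambda\in\C_+$, then
$N(\lambda)$ is similar to it, and the case $\lambda\in\C_-$ follows by
\eqref{reflect}. If $\lambda$ is real, then $N(\lambda)$ still has the
same characteristic polynomial as $(a_0C)(\lambda)$, by continuity.
Thus $N(\lambda)$ is a self-adjoint matrix with at most one nonzero
eigenvalue, and the claim is proved.

\subsection*{Step 4: Partial fractions}
Because $\deg N<d$ and $a_0$ has $d$ simple roots,
\[
  \frac{N(x)}{a_0(x)}=\sum_{a_0(\lambda)=0}\frac{R_\lambda}{x-\lambda},
  \qquad R_\lambda=\frac{N(\lambda)}{a_0'(\lambda)}.
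\]
Here $\rank R_\lambda\leq1$ and $R_{\bar\lambda}=R_\lambda^*$. For a real
root $\lambda$, write $R_\lambda=\epsilon uu^*$ with $u\in\C^m$ and
$\epsilon=\pm1$. Its term in the sum is
\[
  u\,\bigl(\epsilon(x-\lambda)\bigr)^{-1}u^*.
\]
For a root $\lambda\in\C_+$, write $R_\lambda=uv^*$ with $u,v\in\C^m$.
The terms for $\lambda$ and $\bar\lambda$ add up to
\[
  \frac{uv^*}{x-\lambda}+\frac{vu^*}{x-\bar\lambda}
  =\begin{pmatrix}u&v\end{pmatrix}
  \begin{pmatrix}0&x-\bar\lambda\\ x-\lambda&0\end{pmatrix}^{-1}
  \begin{pmatrix}u^*\\ v^*\end{pmatrix}.
\]
Let $L(x)$ be the $d\times d$ direct sum of the $1\times1$ and
$2\times2$ blocks being inverted here, and let $U$ be the $m\times d$
matrix of the corresponding columns $u,v$. Then $N/a_0=UL^{-1}U^*$.
Define self-adjoint matrices $A_0,A_1,A_2$ by
\[
  A_0+xA_1=-L(x),\qquad A_2=U^*U.
\]
Clearly \eqref{goal} holds. Using $\det(I-XY)=\det(I-YX)$, we get
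\[
  \det(A_0+xA_1+yA_2)=\det(-L)\det(I-yUL^{-1}U^*)
  =\frac{\det(-L(x))}{a_0(x)}\,q(x,y).
\]
The real polynomials $\det(-L)$ and $a_0$ have the same $d$ simple
roots, so their quotient is a nonzero real constant. Homogenizing at
degree $d$ gives \eqref{rep}.

\subsection*{Step 5: The additional properties}
Return to the original $p$, and assume it has no nonconstant factor in
$\R[x_0,x_1]$. Diagonalizing $A_2$ in \eqref{rep} shows
$\deg_2p\leq\rank A_2$, so equality holds by \eqref{goal}. Let $B_+$ and
$B_-$ be the positive and negative parts of $A_1$. Theorem
\ref{inertia} then gives (ii) and the rest of (i).

The matrix $S=B_++B_-+A_2$ is positive definite. Indeed, a null vector
of $S$ would be a null vector of both $A_1$ and $A_2$, and then $x_0$
would divide $p$. Multiply each of $A_0,A_1,A_2,B_+,B_-$ on both sides
by $S^{-1/2}$, and replace $c$ by $c\det S$. This preserves
\eqref{rep}, (i) and (ii), and it yields (iii). \qed

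\section{Example}\label{sec:example}

We run the construction on
\[
  p=2x_0^2x_1-(x_0^2+3x_1^2)x_2,
\]
which Knese \cite{Knese} shows is semi-hyperbolic but has no direction
of hyperbolicity. Substituting $x_2-x_1$ for $x_2$ gives
$q=3(x^3+x)-(3x^2+1)y$. Here $m=1$, so we can take $Q=1$, and
\[
  \frac{N}{a_0}=\frac{3x^2+1}{3(x^3+x)}
  =\frac13\left(\frac1x+\frac1{x-i}+\frac1{x+i}\right).
\]
Thus $U=(1,1,1)/\sqrt3$. After undoing the substitution we obtain
\[
  p=3\det\left(\frac{x_1+x_2}{3}
    \begin{pmatrix}1&1&1\\1&1&1\\1&1&1\end{pmatrix}
    -\begin{pmatrix}x_1&0&0\\0&0&x_1+ix_0\\0&x_1-ix_0&0\end{pmatrix}
  \right).
\]
Both $A_0$ and $A_1$ have eigenvalues $-1,0,1$. In agreement with
Theorem \ref{inertia}, $\deg_0p=\deg_1p=2$, and each of $p(1,t,i)$ and
$p(t,1,i)$ has one root in $\C_+$.

\section{Proof of Theorem \ref{inertia}}\label{sec:inertia}

The hypotheses are symmetric in $x_0$ and $x_1$, so it is enough to
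treat $A_1$. For real $(a,b)\ne(0,0)$ we have
\begin{equation}\label{kernel}
  \ker(aA_0+bA_1)\cap\ker A_2=\{0\},
\end{equation}
since otherwise $p$ would vanish on the plane $bx_0=ax_1$ and be
divisible by $bx_0-ax_1$.

Let $\mu_1,\dots,\mu_r$ be the nonzero eigenvalues of $A_1$. For
$0\leq s\leq1$ set
\[
  T_s=(1-s)(A_0+iA_2)+isI,\qquad f_s(t)=\det(tA_1+T_s).
\]
The imaginary part of $v^*T_sv$ is $(1-s)v^*A_2v+s|v|^2$. So if $v\ne0$
and $v^*T_sv$ is real, then $s=0$ and $A_2v=0$. We use this twice.

First, $f_s$ has no real roots. If $(tA_1+T_s)v=0$ with $t$ real and
$v\ne0$, then $v^*T_sv$ is real. Hence $s=0$, $A_2v=0$ and
$(A_0+tA_1)v=0$, contrary to \eqref{kernel}.

Second, $f_s$ has degree exactly $r$. Diagonalizing $A_1$ shows that
$\deg f_s\leq r$, and that the coefficient of $t^r$ is
$\mu_1\cdots\mu_r$ times the determinant of the compression of $T_s$ to
$\ker A_1$ (an empty determinant being $1$). If this compression were
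singular, some nonzero $v\in\ker A_1$ would have $v^*T_sv=0$. Then
$A_2v=0$, again contrary to \eqref{kernel}.

The $r$ roots of $f_s$ therefore move continuously with $s$ and never
meet $\R$, so the number of them in $\C_+$ is constant. At $s=0$ they
are the roots of $p(1,t,i)=cf_0(t)$. At $s=1$ they are the numbers
$-i/\mu_j$, which lie in $\C_+$ exactly when $\mu_j<0$. Finally,
$r=\deg f_0\leq\deg_1p\leq\rank A_1=r$. \qed

\section{Proof of Theorem A}\label{sec:factor}

We follow \cite{Eph}. Diagonalize $H$ as a quadratic form over the field
$\R(x)$, so that $H=T^t\diag(h_j)T$ with $T$ invertible over $\R(x)$.
Each $h_j$ is positive for generic real $x$. Its real zeros and poles
thus have even order, and the others come in conjugate pairs, so
$h_j=|g_j|^2$ on $\R$ for some $g_j\in\C(x)$. Then $Q=\diag(g_j)T$
satisfies $Q^*Q=H$ on $\R$.

This identity survives if we multiply $Q$ on the left by a constant
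unitary, or if we multiply or divide a row of $Q$ by
\[
  b_\lambda(x)=\frac{x-\lambda}{x-\bar\lambda},\qquad\lambda\in\C_+.
\]
Multiplying by finitely many such factors removes all poles of $Q$ from
$\C_+$. If now $\det Q(\lambda)=0$ for some $\lambda\in\C_+$, multiply by
a unitary so that the first row of $Q$ vanishes at $\lambda$, and divide
that row by $b_\lambda$. The new $Q$ is still holomorphic in $\C_+$, and
its determinant has one zero fewer there. Since $\det Q$ is a nonzero
rational function, after finitely many steps it has no zeros in
$\C_+$. \qed

\section{Concluding remarks}

If $p(0,0,1)\ne0$, then $\rank A_2=\deg_2p=d$ and $A_2$ is definite, so
the argument includes a proof of the self-adjoint Helton--Vinnikov
theorem. It does not give real symmetric matrices, because Theorem A
and Step 4 both use complex factors. For that stronger statement in the
hyperbolic case see \cite{HV} or \cite{Hanselka}.

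Knese observes that replacing $A_2$ by $A_2+\epsilon I$ exhibits $p$ as
a limit of hyperbolic polynomials, and asks in Question 1 of
\cite{Knese} whether such an approximation exists in more variables. It
need not. The form $x_0x_3-x_1x_2$ is affine in $x_3$, hence
semi-hyperbolic in the direction $(0,0,0,1)$, and all nearby quadratic
forms have signature $(2,2)$. On the other hand, let $P$ be a quadratic
form that is hyperbolic in a direction $e$, say with $P(e)>0$. On the
$P$-orthogonal complement of $e$ we have $P(x-te)=P(x)+t^2P(e)$, which
forces $P(x)\leq0$. So $P$ has only one positive eigenvalue.

\end{document}
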